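\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\db}{db}

\title{Higher string topology operations for all compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

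\begin{document}

\begin{abstract}
The homology of the symmetric group $\Sigma_n$ parametrizes higher
string topology operations on the mod 2 homology of $BG$.
Lahtinen computed them for a few families of groups $G$.
We give a formula valid for every compact Lie group and every $n$,
and deduce that non-trivial higher operations occur precisely when
$n>1$ is a power of 2 and $G$ contains an involution.
We find all relations among the operations that hold for every finite
group. We also show that the converse of Lahtinen's vanishing theorem
for decomposable classes is true for $n\leq4$ and false for every
larger power of 2. Finally, we strengthen the known applications to
automorphism groups and holomorphs of free groups and to affine groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

String topology began with the work of Chas and Sullivan \cite{CS} on
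the loop homology of a manifold. It has grown into a theory of
operations indexed by the homology of moduli spaces of surfaces or
graphs; see \cite{Godin,Bianchi} for manifolds and \cite{CM,HL} for
classifying spaces. The \emph{higher} operations, those indexed by
classes of positive degree, are difficult to compute. For classifying
spaces, the main supply of non-trivial examples comes from the
following construction of Lahtinen \cite{L}, whose first case was
treated by Hepworth and Lahtinen \cite[section 9]{HL}.

Let $\hat S_n$ be the graph with two vertices and $n$ edges between
them, viewed as a cobordism from one vertex to the other. Permuting the
edges produces a family $S_n/B\Sigma_n$ of such cobordisms. For a
compact Lie group $G$, the field theory of \cite{HL} then assigns to
each $a\in H_*(B\Sigma_n)$ an operation on mod 2 homology
\[
 \Phi^G(a)\colon H_*(BG)\longrightarrow H_{*+|a|+(n-1)\dim G}(BG).
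\]
Assume that $G$ contains an involution; otherwise $G$ is finite of odd
order and all higher operations are zero. Lahtinen proved that
$\Phi^G(a)=0$ when $a$ is decomposable in the ring
$H_*(\bigsqcup_n B\Sigma_n)$, and hence whenever $n$ is not a power
of~2. He computed the operations for all $n$ when $G$ is an elementary
abelian 2-group or a dihedral group of order 2 mod 4, for $n\leq7$ when
$G$ is a torus, and for $n\leq3$ when $G=SU(2)$. He also reduced the
case of a product of groups to that of its factors. To our knowledge,
this list has not been extended since.

Here we remove the restrictions on both $G$ and $n$. For $n=2^k$, the
operations are encoded by a map
$\beta\colon H^*(BG)\to H^*(BV)\otimes H^*(BG)$, where $V=(\Z/2)^k$.
Our main result, Theorem~\ref{thm:loc}, is the formula
\[
 \beta(x)=\sum_{[\phi\colon V\to G]}
 (i_\phi)_!\left(\frac{\mu_\phi^*x}{e_\phi}\right).
\]
The sum is over conjugacy classes of homomorphisms, $i_\phi$ is the
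inclusion of the centralizer $C_\phi$, the map
$\mu_\phi\colon V\times C_\phi\to G$ is multiplication, and $e_\phi$ is
an explicit Euler class. We obtain closed formulas for all $n$ for
tori and for $O(m)$, $U(m)$ and $Sp(m)$
(Corollary~\ref{cor:classical}). We then turn to the question of which
operations are non-zero, and prove the following.
\begin{enumerate}
\item For every $G$ containing an involution and every $k\geq1$, there
are classes in $H_*(B\Sigma_{2^k})$ of arbitrarily large degree acting
non-trivially (Theorem~\ref{thm:nonvan}). In contrast with the cases
computed in \cite{L}, the operations need not commute
(Proposition~\ref{prop:noncomm}).
\item A relation among the operations holds for all finite groups of
even order as soon as it holds for the elementary abelian ones. We give
defining relations and a basis for the resulting algebra of operations
(Theorem~\ref{thm:finite}).
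\item For $n\leq4$, every indecomposable class acts non-trivially for
some $G$. For each $n=2^k\geq8$, there are indecomposable classes acting
trivially for \emph{every} compact Lie group. For $n=8$ we determine
all of them (Corollary~\ref{cor:converse}).
\item The applications in \cite{L} to $\Hol(F_N)$, $\Aut(F_N)$ and
$\Aff_N(\Z)$ start from classes with a non-trivial operation.
Indecomposability is in fact enough (Theorem~\ref{thm:app}). In
particular, $H_j(B\Aut(F_N);\tilde\F_2^N)\neq0$ for all $N\geq1$ and
$j\geq N-1$, where $\tilde\F_2^N=H_1(F_N;\F_2)$.
\end{enumerate}
One question in this circle is left open. For $n\geq16$ we give upper
and lower bounds for the space of classes acting trivially for all
compact Lie groups, but we determine the space only when $G$ is
restricted to finite groups.

\begin{example}
Let $E_i$ be the non-zero class in $H_i(B\Sigma_2)$, and let $\circ$ be
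the product induced by the maps $\Sigma_m\times\Sigma_n\to\Sigma_{mn}$.
For every finite group of even order and all $i,j\geq1$,
\[
 \Phi^G(E_1\circ E_i\circ E_j)=\binom{i+j}{i}\Phi^G(E_1\circ E_{i+j}).
\]
The class $E_1\circ E_4\circ E_{12}\in H_{17}(B\Sigma_8)$ is
indecomposable, but acts as zero for every compact Lie group.
\end{example}

Our starting point is the push-pull description of the operations in
\cite[section 4]{L}, to which we apply the classical localization
theorem of equivariant cohomology. Sums over homomorphisms already
appear in \cite[section 5]{L} for the finite groups treated there.
Lahtinen and Sprehn \cite{LS} met Dickson invariants in a related
push-pull construction, and used it to find unstable classes in the
untwisted cohomology of $\Aut(F_n)$ and of general linear groups.
Our vanishing arguments were suggested by results on negative Tate
cohomology due to Benson and Carlson \cite{BC} and Langer
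\cite{Langer}, and by Duflot's use of central subgroups \cite{Duflot},
although the proofs do not depend on those papers.

Section~\ref{sec:prelim} sets up the calculation, and
section~\ref{sec:loc} proves the main formula. Section~\ref{sec:comp}
contains the closed formulas and the non-vanishing theorem. Finite
groups are the subject of section~\ref{sec:finite}, the new vanishing
theorem is proved in section~\ref{sec:van}, and the applications are in
section~\ref{sec:app}.

\subsection*{Notation and conventions}
Coefficients are in $\F_2$. From now on, $G$ is a compact Lie group
containing an involution, with Lie algebra $\g$ and dimension $d$. Its
\emph{rank} is the largest rank of an elementary abelian 2-subgroup.
We write $X\hq\Gamma$ for the Borel construction and $\eu$ for the
mod 2 Euler class. For a bundle $\pi$ of closed manifolds, $\pi_!$ is
integration along the fibre. It is linear over the cohomology of the
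base, is compatible with pullbacks and composites, and is the transfer
when $\pi$ is a covering. For an elementary abelian 2-group $U$ we
identify $U^*$ with $H^1(BU)$, and $\R_\lambda$ denotes the real line
on which $U$ acts through $\lambda\in U^*$.

\section{Preliminary calculations}\label{sec:prelim}

In this section we translate the problem into one about polynomials.

\subsection{Dickson invariants}
Let $V=V_k=(\Z/2)^k$, let $n=2^k$, and write
$H_V=H^*(BV)=\F_2[t_1,\dots,t_k]$. For $k\geq1$, put
\[
 f(T)=\prod_{\lambda\in V^*}(T+\lambda)
 =T^n+c_{k-1}T^{n/2}+\dots+c_1T^2+c_0T .
\]
By Dickson's theorem \cite{Wilkerson}, the ring of $GL(V)$-invariants in
$H_V$ is $D_k=\F_2[c_0,\dots,c_{k-1}]$, where $|c_i|=n-2^i$. We write
\[
 e=c_0=\prod_{\lambda\neq0}\lambda=\det\big(t_i^{2^{j-1}}\big)_{i,j}.
\]
Define $h_j\in D_k$ by
\begin{equation}\label{eq:h}
 \sum_{j\geq0}h_jT^j=\Big(1+\sum_{i<k}c_iT^{n-2^i}\Big)^{-1},
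\end{equation}
and set $h_j=0$ for $j<0$. Expanding the identity
$\sum_\lambda(T+\lambda)^{-1}=f'(T)/f(T)=e/f(T)$ in powers of $T^{-1}$
computes the power sums:
\begin{equation}\label{eq:p}
 p_i:=\sum_{\lambda\in V^*}\lambda^i=e\,h_{i-n+1}.
\end{equation}

Let $R_k$ be the quotient of $H_*(B\Sigma_{2^k})$ by the decomposable
classes, and let $R=\bigoplus_{k\geq0}R_k$. As explained in
\cite[section 3]{L}, following Turner \cite{Turner}, $R_k$ has a basis
consisting of the classes
\[
 E(i_1,\dots,i_k)=E_{i_1}\circ E_{2i_2}\circ\dots\circ E_{2^{k-1}i_k},
 \qquad 1\leq i_1\leq\dots\leq i_k .
\]
We call these \emph{basic monomials} of \emph{length} $k$ and
\emph{first index} $i_1$. The empty monomial spans $R_0$. The Cayley
embedding $\iota\colon V\to\Sigma_n$ sends the homology class dual to
$t_1^{j_1}\cdots t_k^{j_k}$ to $E_{j_1}\circ\dots\circ E_{j_k}$. Hence
$\iota_*\colon H_*(BV)\to R_k$ is onto. The next lemma is a form of a
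classical result \cite{Madsen,Mui}.

\begin{lemma}\label{lm:dual}
For $k\geq1$, the dual of $\iota_*$ identifies the dual of $R_k$ with
$eD_k$. For $r\geq1$, the annihilator of $e^rD_k$ is spanned by the
basic monomials of first index less than $r$.
\end{lemma}
\begin{proof}
Automorphisms of $V$ are induced by conjugation in $\Sigma_n$, so the
dual of $R_k$ embeds in $D_k$. Proper subgroups of $V$ act
intransitively, so their homology maps to decomposables. Thus the
image vanishes on every hyperplane, and lies in $eD_k$. The basic
monomials of first index at least $r$ have Poincar\'e series
$T^{r(n-1)}\prod_{i<k}(1-T^{n-2^i})^{-1}$, which is also that of
$e^rD_k$. Taking $r=1$ proves the first claim. The remaining basic
monomials annihilate all multiples of $t_1^r$, so the second claim
follows by the same count.
\end{proof}

The ideal $eD_{k+l}$ is contained in the tensor product of the
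corresponding ideals of $D_k$ and $D_l$. So $\circ$ descends to $R$ and
makes it a commutative ring, generated by the $E_i$ with $i\geq1$.

\subsection{The push-pull description}
Let $V\times G$ act on $G^V$ by $(u,g)\cdot(g_v)_v=(gg_{u+v})_v$. This
commutes with the free diagonal action of $G$ on the right. Put
$M=G^V/G$, and consider the maps
\[
 BV\times BG\xleftarrow{\ \pi\ }M\hq(V\times G)\xrightarrow{\ q\ }BG,
\]
where $q$ classifies the principal $G$-bundle obtained from $G^V\to M$.
Define
\[
 \beta_k=\beta^G_V=\pi_!\,q^*\colon H^*(BG)\longrightarrow H_V\otimes H^*(BG).
\]
By \cite[section 4]{L}, together with the identification of the umkehr
maps in \cite[Lemmas 8.4 and 8.6]{HL}, this is the dual of
$a\otimes b\mapsto\Phi^G(\iota_*a)(b)$.

A \emph{coefficient} of $\beta_k$ is an element of $H_V$ obtained by
evaluating the second factor of some $\beta_k(x)$ on a class in
$H_*(BG)$. Decomposables act as zero \cite[section 3]{L}, so $\Phi^G$
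is defined on $R$, and the coefficients lie in $eD_k$. A class in $R_k$
acts trivially exactly when it annihilates all coefficients.

The wreath product $G\wr V=G^V\rtimes V$ acts transitively on $M$ with
stabilizer $V\times G$. Hence $\pi$ is the pullback along itself of the
map $\Delta\colon B(V\times G)\to B(G\wr V)$, regarded as a bundle with
fibre $M$. This gives
\begin{equation}\label{eq:wreath}
 \beta_k(x)=\Delta^*\Delta_!(1\otimes x).
\end{equation}

We also record a variant of an observation in \cite[section 4]{L}.

\begin{lemma}\label{lm:central}
Let $Z$ be a central elementary abelian 2-subgroup of a finite group
$\Gamma$. The transfer from a subgroup not containing $Z$ to $\Gamma$ is
zero. Thus, for a finite $\Gamma$-set $Y$, the transfer
$H^*(Y\hq\Gamma)\to H^*(B\Gamma)$ is the restriction to $Y^Z\hq\Gamma$
followed by the transfer for $Y^Z$.
\end{lemma}
\begin{proof}
If $z\in Z\setminus K$, the transfer from $K$ factors through the
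transfer to $K\times\langle z\rangle$. The latter vanishes on
restricted classes because the index is 2, and every class on $K$ is
such a restriction.
\end{proof}

\section{The localization theorem}\label{sec:loc}

This section gives two formulas for $\beta_k$. Let
$\phi\colon V\to G$ be a homomorphism and let $C_\phi$ be the
centralizer of its image. Write $i_\phi\colon BC_\phi\to BG$ for the
resulting bundle with fibre $G/C_\phi$, and define
$\mu_\phi\colon V\times C_\phi\to G$ by $\mu_\phi(v,z)=z\phi(v)$. The
action of $V$ through $\Ad\circ\phi$ splits $\g$ into weight spaces
$\g_\lambda$, $\lambda\in V^*$, each a representation of $C_\phi$. With
$d_\lambda=\dim(\g/\g_\lambda)$, put
\[
 e_\phi=\prod_{\lambda\neq0}\ \sum_{i=0}^{d_\lambda}
 \lambda^{d_\lambda-i}\,w_i(\g/\g_\lambda)\in H_V\otimes H^*(BC_\phi).
\]
Its component in $H_V\otimes H^0$ is a product of non-zero linear
forms. So $e_\phi$ is a unit in
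$\prod_jH_V[e^{-1}]\otimes H^j(BC_\phi)$.

\begin{theorem}[Localization theorem]\label{thm:loc}
For every compact Lie group $G$, every $k\geq1$ and every
$x\in H^*(BG)$,
\[
 \beta_k(x)=\sum_{[\phi]}(1\otimes (i_\phi)_!)
 \left(\frac{\mu_\phi^*x}{e_\phi}\right)
\]
in $\prod_jH_V[e^{-1}]\otimes H^j(BG)$. The sum is over the finitely
many conjugacy classes of homomorphisms $V\to G$. In particular, for
finite $G$,
\begin{equation}\label{eq:finite}
 \beta_k(x)=\sum_{[\phi]}(1\otimes\tr_{C_\phi}^G)\,\mu_\phi^*x.
\end{equation}
\end{theorem}

The second formula involves no umkehr maps. Let $A\leq G$ be an
elementary abelian 2-subgroup which is maximal under inclusion, and let
$m_\chi$ be the multiplicity of $\chi\in A^*$ in $\g$. Let $\mathcal K$
be the field of fractions of $H_V\otimes H^*(BA)$. For
$\phi\colon V\to A$, let $\tau_\phi$ be the automorphism of $\mathcal K$
that fixes $H_V$ and sends $\chi\in A^*$ to $\chi+\phi^*\chi$.

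\begin{theorem}\label{thm:weyl}
The restriction of $\beta_k(x)$ to $V\times A$ is
\[
 \sum_{\phi\in\Hom(V,A)}\gamma_\phi\,\tau_\phi(x|_A),
 \qquad\text{where}\qquad
 \gamma_\phi=\frac1{e^{m_0}}\prod_{\chi\neq0}
 \left(\frac{\chi+\phi^*\chi}{f(\chi)}\right)^{m_\chi}.
\]
\end{theorem}

This determines $\beta_k$ whenever elementary abelian subgroups detect
$H^*(BG)$. Both theorems rest on the following description of the fixed
points of $V$.

\begin{lemma}\label{lm:fixed}
The $G$-manifold $M^V$ is $\Hom(V,G)$ with the conjugation action, and
it consists of finitely many orbits. On the orbit of $\phi$, the map
$q$ is $B\mu_\phi$. As a representation of $V\times C_\phi$,
\[
 T_\phi M\cong\bigoplus_{\lambda\in V^*}\R_\lambda\otimes(\g/\g_\lambda).
\]
\end{lemma}
\begin{proof}
Represent points of $M$ by tuples with $g_0=1$. Then $G$ acts by
conjugation, and $u\in V$ sends $(g_v)_v$ to $(g_{u+v}g_u^{-1})_v$. The
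fixed tuples are exactly the homomorphisms.

An element $(u,z)\in V\times C_\phi$ sends $(\phi(v))_v\in G^V$ to its
right translate by $z\phi(u)$, which identifies $q$. Acting by $(u,z)$
and then translating back sends $(\exp(\xi_v)\phi(v))_v$ to
$(\exp(\Ad_z\xi_{u+v})\phi(v))_v$. So the tangent space of $G^V$ is
$\R[V]\otimes\g=\bigoplus_\lambda\R_\lambda\otimes\g$. The tangent space
of the right $G$-orbit consists of the tuples
$(\Ad_{\phi(v)}\xi)_v$ for $\xi\in\g$, and this subspace is
$\bigoplus_\lambda\R_\lambda\otimes\g_\lambda$. The formula for
$T_\phi M$ follows.

The $V$-fixed part of $T_\phi M$ is $\g/\g_0$, which has the dimension
of $G/C_\phi$. Thus each orbit is open in the compact manifold $M^V$.
\end{proof}

We use the classical localization formula in the following form
\cite[Theorem 3.1.6 and section 5.3]{AP}. Let an elementary abelian
2-group $U$ act smoothly on a closed manifold $X$, and let
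$j\colon X^U\to X$ be the inclusion, with normal bundle $\nu$. After the
non-zero elements of $U^*$ are inverted, every $y\in H^*(X\hq U)$
satisfies
\begin{equation}\label{eq:classical}
 y=j_!\big(j^*y/\eu(\nu)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
It suffices to compare components in $H_V[e^{-1}]\otimes H^i(BG)$ for
each $i$. Embed $G$ in an orthogonal group, and choose a Stiefel
manifold $P$ with free $G$-action so highly connected that
$H^i(BG)\to H^i(P/G)$ is injective. We may then pull everything back to
$BV\times P/G$. There $\pi$ comes from the $V$-equivariant bundle
$P\times_GM\to P/G$ of closed manifolds.

By Lemma~\ref{lm:fixed}, the $V$-fixed set of $P\times_GM$ is
$\bigsqcup_{[\phi]}P/C_\phi$. On $P/C_\phi$ the class $q^*x$ restricts
to $\mu_\phi^*x$. The normal bundle is associated with
$\bigoplus_{\lambda\neq0}\R_\lambda\otimes(\g/\g_\lambda)$, so its Euler
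class is $e_\phi$. Now apply \eqref{eq:classical} to $q^*x$, and push
forward to $P/G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Apply \eqref{eq:classical} to the action of $V\times A$ on $M$. The
fixed points are the homomorphisms $V\to C_G(A)$. By maximality, these
take values in $A$. At $\phi$, the class $q^*x$ restricts to
$\tau_\phi(x|_A)$. By Lemma~\ref{lm:fixed}, the tangent space has the
weight $\lambda+\chi$ with multiplicity $m_\chi$ for every pair with
$\lambda\neq\phi^*\chi$. The product of these weights is
$\gamma_\phi^{-1}$.
\end{proof}

\section{Computations for compact Lie groups}\label{sec:comp}

We first specialize Theorem~\ref{thm:weyl} to the classical groups, and
then use it to show that the operations are non-trivial for every $G$.

Let $G$ be $O(m)$, $U(m)$ or $Sp(m)$, and let $\kappa$ be $1$, $2$ or
$4$ respectively. Restriction to the diagonal subgroup
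$A=\{\pm1\}^m$ identifies $H^*(BG)$ with the symmetric polynomials in
$u_1^\kappa,\dots,u_m^\kappa$, where the $u_i$ are the standard basis of
$A^*$. The Schur polynomials $s_\nu=s_\nu(u_1^\kappa,\dots,u_m^\kappa)$
form a basis.

\begin{corollary}\label{cor:classical}
For all $k\geq1$ and all partitions $\nu$ with at most $m$ parts,
\[
 \beta_k(s_\nu)=\frac{1}{e^{m(\kappa-1)}}
 \left(\frac{\det\Big(\sum_{\lambda\in V^*}(u_j+\lambda)^{\nu_i+m-i}\Big)_{i,j}}
 {\prod_{i<j}f(u_i+u_j)}\right)^{\!\kappa}.
\]
\end{corollary}
\begin{proof}
The weights of $A$ on $\g$ are $0$, with multiplicity $m(\kappa-1)$, and
$u_i+u_j$ for $i<j$, with multiplicity $\kappa$. We have
$s_\nu\prod_{i<j}(u_i+u_j)^\kappa=\det(u_j^{\nu_i+m-i})^\kappa$. The sum
over $\phi$ in Theorem~\ref{thm:weyl} translates each $u_j$
independently by an element of $V^*$. The claim follows because the
$\kappa$-th power is additive and the determinant is multilinear.
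\end{proof}

The case $m=1$ covers $\Z/2$, $S^1$ and $SU(2)$. If $b_j$ generates
$H_{\kappa j}(BG)$ and $a\in R_k$, then \eqref{eq:p} gives
\begin{equation}\label{eq:rankone}
 \Phi^G(a)(b_j)=\sum_i\big\langle e\,h_{i-n+1}^{\kappa},\,a\big\rangle
 \binom{i+j}{i}\,b_{i+j}.
\end{equation}
Similarly, Theorem~\ref{thm:weyl} shows that for the torus $(S^1)^l$
the operation $\Phi^G(a)$ is Pontryagin multiplication by
\[
 \sum_{i_1,\dots,i_l}\big\langle e^l\,h_{i_1-n+1}^2\cdots h_{i_l-n+1}^2,
 \,a\big\rangle\, b_{i_1}\times\dots\times b_{i_l}.
\]
For $SU(2)$ with $k=1$, and for tori with $k\leq2$, these are the
operations computed in \cite[sections 6 and 7]{L}.

\begin{theorem}\label{thm:nonvan}
For every $G$ containing an involution and every $k\geq1$, there are
classes $a\in H_*(B\Sigma_{2^k})$ of arbitrarily large degree with
$\Phi^G(a)\neq0$.
\end{theorem}

Fix $A$ as in Theorem~\ref{thm:weyl}, and let $\mathcal R$ be the image
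of $H^*(BG)$ in $H^*(BA)$.

\begin{lemma}\label{lm:indep}
The maps $\tau_\phi\colon\mathcal R\to\mathcal K$, for
$\phi\in\Hom(V,A)$, are linearly independent over $\mathcal K$.
\end{lemma}
\begin{proof}
By Dedekind's lemma, it is enough to show that these ring homomorphisms
are distinct. Take a faithful real representation of $G$. The product
$\prod(T+\chi)$ over its $A$-weights has Stiefel--Whitney classes as
coefficients, so it lies in $\mathcal R[T]$. Its image under
$\tau_\phi$ has the roots $\chi+\phi^*\chi$. These determine
$\phi^*\chi$ for every weight $\chi$, and the weights span $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvan}]
Put $B=\sum_\phi\gamma_\phi\tau_\phi$, and let $\deg$ denote the degree
in the variables $t_1,\dots,t_k$ on $\mathcal K$. It suffices to show
that $\deg B(x)$ is unbounded above on $\mathcal R$.

By Lemma~\ref{lm:indep}, there are $x_j\in\mathcal R$ for which
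$(\gamma_\phi\tau_\phi(x_j))_{j,\phi}$ is an invertible square matrix.
Since $B(x_jx)=\sum_\phi\gamma_\phi\tau_\phi(x_j)\tau_\phi(x)$, each
$\tau_\phi(x)$ is a linear combination of the $B(x_jx)$, with
coefficients in $\mathcal K$ independent of $x$. A bound on $\deg B$
would therefore bound $\deg\tau_\phi$ on $\mathcal R$. But $A\neq1$, so
we may take $\phi\neq0$, and then $\tau_\phi(x)\neq x$ for some
$x\in\mathcal R$. For this $x$ we have $\deg\tau_\phi(x)>0$, and the
powers of $x$ violate any bound.
\end{proof}

\begin{proposition}\label{prop:noncomm}
Suppose some involution of $G$ acts non-trivially on $\g$. Then for all
$k,l\geq1$ there are $a\in R_k$ and $b\in R_l$ such that $\Phi^G(a)$ and
$\Phi^G(b)$ do not commute.
\end{proposition}
\begin{proof}
Choose $A$ containing that involution, and let $W=V_l$. Restrict the two
composites of $\beta_V$ and $\beta_W$ to $V\times W\times A$. By
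Theorem~\ref{thm:weyl}, both become linear combinations of the maps
$\tau_{(\phi,\psi)}$ for $(\phi,\psi)\colon V\times W\to A$. The
respective coefficients of $\tau_{(\phi,0)}$ are
$\gamma^V_\phi\,\tau_\phi(\gamma^W_0)$ and $\gamma^V_\phi\,\gamma^W_0$.
Now $1/\gamma_0^W=\prod_{\chi}\prod_{0\neq\lambda\in W^*}
(\chi+\lambda)^{m_\chi}$. This is not fixed by $\tau_\phi$ if
$\phi^*\chi\neq0$ for some $\chi$ with $m_\chi>0$, and such a $\phi$
exists by hypothesis. Apply Lemma~\ref{lm:indep} to $V\times W$.
\end{proof}

\section{Computations for finite groups}\label{sec:finite}

Throughout this section, $G$ is finite of even order. Our goal is to
describe the algebra generated by the operations.

For $k\geq2$ and $0\neq v\in V_k$, choose a surjection
$\pr_v\colon V_k\to V_{k-1}$ with kernel $\langle v\rangle$. For
$a\in H_*(BV_k)$, set
\[
 \theta(a)=\iota_*a+\sum_{v\neq0}\iota_*(\pr_v)_*a\ \in R_k\oplus R_{k-1}.
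\]
Let $J\subset R$ be the ideal generated by all $E_r\circ\theta(a)$ with
$1\leq r<k$. The case $r=1$, $k=2$ gives the relation displayed in the
introduction.

\begin{theorem}\label{thm:finite}
For all $a,b\in R$ we have $\Phi^G(a\circ b)=\Phi^G(a)\Phi^G(b)$.
Moreover, the following conditions on $a\in R$ are equivalent:
\begin{enumerate}
\item $a\in J$;
\item $\Phi^G(a)=0$ for all finite groups $G$ of even order;
\item $\Phi^A(a)=0$ for all non-trivial elementary abelian 2-groups $A$.
\end{enumerate}
The algebra $R/J$ has a basis consisting of $1$ and the basic monomials
$E(i_1,\dots,i_k)$ with $i_1\geq k-1$.
\end{theorem}

We prepare for the proof with two results. The first will produce the
relations. Write $t$ for the generator of $H^1(BV_1)$, and
$\beta_1(x)=\sum_rt^r\otimes\epsilon_r(x)$, so that $\epsilon_r$ is dual
to $\Phi^G(E_r)$.

\begin{lemma}\label{lm:support}
If $A\leq G$ is elementary abelian of rank $s>r$, then $\epsilon_r(x)$
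restricts to zero on $C_G(A)$ for every $x$.
\end{lemma}
\begin{proof}
Let $K=C_G(A)$ and $V=V_1$. Here $M=G$, with $V$ acting by inversion and
$G$ by conjugation, so $M^A=K$. Lemma~\ref{lm:central}, applied to
$A\leq V\times K$, shows that $\beta_1^G(x)$ restricts to
$\beta_1^K(x|_K)$. By \eqref{eq:wreath}, it therefore suffices to prove
that the transfer from $V\times K$ to $K\wr V$ takes values in the ideal
$(t^s)$.

For $L\leq A$, consider the subgroup
\[
 K_L=\{(g,gl)\mid g\in K,\ l\in L\}\rtimes V\leq K\wr V.
\]
The kernel of $t$ on $K_L$ is isomorphic to $K\times L$. Let $L<L'$ have
index 2. By the double coset formula, the transfer from $K_L$ to
$K_{L'}$ followed by restriction to $K\times L'$ factors through the
transfer from $K\times L$ to $K\times L'$. That transfer is zero by
Lemma~\ref{lm:central}. By the Gysin sequence, the transfer from $K_L$
to $K_{L'}$ thus takes values in $(t)$. Transfers are $\F_2[t]$-linear,
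and a complete flag in $A$ supplies $s$ such steps from $V\times K$ to
$K_A$. The claim follows.
\end{proof}

The second result will show that there are no other relations. The
class $y$ in its proof comes from the computation of the image of the
transfer for general linear groups in \cite{CHSW}.

\begin{proposition}\label{prop:detect}
Let $a\in R$ be a non-zero sum of distinct non-empty basic monomials,
and let $r$ be the largest first index that occurs. Suppose that the
monomials in $a$ of first index $r$ have length at most $r+1$. Then
$\Phi^A(a)\neq0$ for $A=(\Z/2)^r$.
\end{proposition}
\begin{proof}
By \eqref{eq:finite}, or by \cite[section 5]{L}, $\Phi^A(a)$ is
multiplication by a class $\varphi(a)$ in the divided power algebra
$H_*(BA)$ on generators $x_1,\dots,x_r$. Here
$\varphi(\iota_*b)=\sum_{\phi\colon V_k\to A}\phi_*b$. The map $\varphi$
is a ring homomorphism, and
\[
 \varphi(E_i)=\sum_{\substack{j_1+\dots+j_r=i\\ j_1,\dots,j_r\geq1}}
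 x_1^{[j_1]}\cdots x_r^{[j_r]}.
\]
In particular, $\varphi(E_i)=0$ for $i<r$ and
$\varphi(E_r)=x_1\cdots x_r$.

Let $\db$ be the ring endomorphism of $H_*(BA)$ that doubles all
exponents. Since $x_sx_s^{[j]}=0$ for odd $j$, we have
$\varphi(E_r)\varphi(E_{2i})=\varphi(E_r)\db\varphi(E_i)$. Hence
\[
 \varphi(a)=x_1\cdots x_r\,\db\varphi(a'),
\]
where $a'$ is the sum of the $E(i_2,\dots,i_k)$ for which
$E(r,i_2,\dots,i_k)$ occurs in $a$. The map $x_1\cdots x_r\db(-)$ is
injective, so we must show that $\varphi(a')\neq0$.

Let $l\leq r$ be the greatest length occurring in $a'$. If $l=0$, then
$a'=1$. Otherwise, the length $l$ part of $a'$ consists of monomials of
first index at least $r$. By Lemma~\ref{lm:dual}, it pairs non-trivially
with $e^rz$ for some $z\in D_l$. In $H^*(BA)=\F_2[u_1,\dots,u_r]$, put
\[
 y=z(u_1,\dots,u_l)\,\det\big(u_i^{2^{j-1}}\big)_{i,j\leq l}\,
 \prod_{i\leq l}u_i^{2^l-1-2^{i-1}}\prod_{i>l}u_i^{2^l-1}.
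\]
Because of the determinant, $\phi^*y=0$ unless
$\phi^*u_1,\dots,\phi^*u_l$ are linearly independent. So $\phi^*y=0$ for
all $\phi\colon V_j\to A$ with $j<l$. For $j=l$, the first factor pulls
back to $z$ in every non-zero term, and therefore
\[
 \sum_{\phi\colon V_l\to A}\phi^*y
 =z\,\det\big(p_{2^l-1-2^{i-1}+2^{j-1}}\big)_{i,j\leq l}\;p_{2^l-1}^{\,r-l}
 =e^rz.
\]
The last step uses \eqref{eq:p}: the matrix is triangular with diagonal
entries $p_{2^l-1}=e$. Thus $\langle y,\varphi(a')\rangle\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $V=V_k$ and $W=V_l$. By \eqref{eq:finite}, $\beta_W(x)$ is a
transfer for the $(W\times G)$-set $\Hom(W,G)$. Fix $\phi\colon V\to G$
and pull back along $\mu_\phi$. We obtain a transfer for the same set,
on which the central subgroup $V$ of $W\times V\times C_\phi$ acts by
conjugation through $\phi$. Lemma~\ref{lm:central} allows us to replace
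this set by $\Hom(W,C_\phi)$. On the orbit of $\psi$, the class being
transferred is $\mu_{(\phi,\psi)}^*x$. Transferring from $C_\phi$ to $G$
and summing over $[\phi]$ yields
$(1\otimes\beta_V)\beta_W=\beta_{W\times V}$. This proves the first
assertion.

To see that (1) implies (2), let $1\leq r<k$ and $a\in H_*(BV_k)$. The
dual of $\Phi^G(\theta(a))$ is obtained by evaluating
\[
 \beta_k+\sum_{v\neq0}(\pr_v^*\otimes1)\beta_{k-1}
\]
on $a$. When we expand this using \eqref{eq:finite}, the term indexed by
$\phi\colon V_k\to G$ appears $|\ker\phi|$ times. So only injective
$\phi$ contribute. For such $\phi$, the homomorphism $\mu_\phi$ takes
values in the centralizer of an elementary abelian subgroup of rank
$k>r$. By Lemma~\ref{lm:support}, $\mu_\phi^*\epsilon_r=0$. Hence
$\Phi^G(E_r)\Phi^G(\theta(a))=0$, as required. Clearly (2) implies (3).

A basic monomial of length $k+1$ and first index $r<k$ has the form
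$E_r\circ\iota_*a$ with $a\in H_*(BV_k)$. Modulo $J$, it is therefore
equal to an element of $R_k$. By induction on the length, the monomials
listed in the theorem span $R/J$. A non-zero combination of them that
is homogeneous in degree is either $1$ or satisfies the hypothesis of
Proposition~\ref{prop:detect}, so it fails (3). Since operations of
different degrees are independent, the listed monomials form a basis of
$R/J$, and (3) implies (1).
\end{proof}

\section{A vanishing result}\label{sec:van}

We return to arbitrary compact Lie groups, and ask whether an
indecomposable class can act trivially for all of them. The answer
comes from the following two theorems.

\begin{theorem}\label{thm:van}
If $G$ has rank at least 2, then every coefficient of $\beta_k$ lies in
$e^2D_k$. Equivalently, every basic monomial of first index 1 acts as
zero.
\end{theorem}

\begin{theorem}\label{thm:three}
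Let $k\geq3$, and let $a\in R_k$ be a sum of basic monomials of first
index 1. The following are equivalent:
\begin{enumerate}
\item $\Phi^G(a)=0$ for every compact Lie group $G$;
\item $\Phi^G(a)=0$ for $G=\Z/2$, $S^1$ and $SU(2)$;
\item $a$ annihilates $eh_j$, $eh_j^2$ and $eh_j^4$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:converse}
Let $N_k\subset R_k$ be the space of classes acting trivially for every
compact Lie group.
\begin{enumerate}
\item $N_k$ is contained in the span of the basic monomials of first
index at most $k-2$. In particular, $N_k=0$ for $k\leq2$.
\item $N_3$ consists exactly of the sums of basic monomials of first
index 1 that satisfy Theorem~\ref{thm:three}(3). It contains
$E_1\circ E_4\circ E_{12}$.
\item $N_k$ is infinite-dimensional for every $k\geq3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:detect}, and together with
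Theorem~\ref{thm:three} it gives the description of $N_3$. For $k=3$,
equation \eqref{eq:h} gives $h_5=0$ and $h_{10}=2c_1c_2=0$, so there are
no conditions in degree 17. Hence $E(1,2,3)\in N_3$.

For (3), the span of the basic monomials of first index 1 is dual to
$eD_k/e^2D_k$, which is a shifted copy of $\F_2[c_1,\dots,c_{k-1}]$. Its
dimension in a single degree is unbounded when $k\geq3$, whereas
Theorem~\ref{thm:three} imposes at most three conditions per degree.
\end{proof}

The key to Theorem~\ref{thm:van} is an algebraic lemma.

\begin{lemma}\label{lm:alg}
Let $\calH$ be a connected graded commutative $\F_2$-algebra with
multiplication $m$, and let $I=\ker m$. Suppose that $\calH/x\calH$ is
non-zero in infinitely many degrees for every homogeneous $x$ of
positive degree. If $\sigma\colon I\to\calH\otimes\calH$ is
$(\calH\otimes\calH)$-linear and homogeneous of negative degree, then
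$m\sigma=0$.
\end{lemma}
\begin{proof}
The ideal $I$ is generated by the elements $\bar x=x\otimes1+1\otimes x$
with $x$ homogeneous of positive degree. Fix such an $x$, and let
$N<|x|$ be the degree of $\sigma(\bar x)$. We may assume $N\geq0$. Write
$\sigma(\bar x)=\sum_jT_j$ with $T_j\in\calH^{N-j}\otimes\calH^j$, and
write $T_0=y\otimes1$.

For $a\in\calH^j$ with $j>0$, linearity gives
$\bar a\,\sigma(\bar x)=\bar x\,\sigma(\bar a)$. Compare the components
in $\calH^N\otimes\calH^j$. Multiples of $x\otimes1$ do not contribute,
since $|x|>N$. We find that
\begin{equation}\label{eq:comp}
 (a\otimes1)T_j+y\otimes a\in\calH\otimes x\calH .
\end{equation}
Take $j>N$ and $a\notin x\calH$. Then $T_j=0$, so $y=0$.

Now take $0<j\leq N$. The ideal $x\calH$ is zero in degree $j$, so
\eqref{eq:comp} says that $(a\otimes1)T_j=0$ for all $a\in\calH^j$.
Expand $T_j=\sum_iy_i\otimes a_i$ in a basis $(a_i)$ of $\calH^j$. Then
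every $y_i$ is annihilated by $\calH^j$, and so
$m(T_j)=\sum_iy_ia_i=0$. Thus $m\sigma(\bar x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
We begin with $k=1$. Regard $\Delta$ as a bundle $Z\to Y=B(G\wr V_1)$
with fibre $G$, and replace $Y$ by the mapping cylinder. Then $(Y,Z)$ is
a bundle of pairs with fibre $(CG,G)$, where $CG$ is the cone. Since $G$
has positive dimension or even order, its fundamental class is reduced.
It therefore defines an invariant class in $H_{d+1}(CG,G)$. Passing to
the top row of the Serre spectral sequence and evaluating on this class
gives an $H^*(Y)$-linear map
\[
 \sigma\colon H^*(Y,Z)\longrightarrow H^{*-d-1}(Y).
\]
This map is compatible with pullbacks. It satisfies
$\sigma\partial=\Delta_!$, where $\partial$ is the connecting
homomorphism of the pair.

The double cover $(\tilde Y,\tilde Z)$ classified by $t$ is
$BG\times BG$ together with its diagonal. Put $\calH=H^*(BG)$.
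Restriction to the diagonal is the surjection $m$, so
$H^*(\tilde Y,\tilde Z)=I$, and the connecting homomorphism of this pair
is zero. The algebra $\calH$ is finitely generated, and its Krull
dimension is the rank of $G$ \cite{Quillen}. So Lemma~\ref{lm:alg}
applies to the corresponding map
$\tilde\sigma\colon I\to\calH\otimes\calH$.

For $x\in\calH$, the class $\partial(1\otimes x)$ pulls back to zero on
the double cover. By the Gysin sequence, it equals $t\xi$ for some
$\xi\in H^*(Y,Z)$. Now \eqref{eq:wreath} gives
$\beta_1(x)=t\,\Delta^*\sigma(\xi)$. The coefficient of $t$ is
$m\tilde\sigma(\tilde\xi)$, where $\tilde\xi$ is the pullback of $\xi$,
and this is zero by Lemma~\ref{lm:alg}. Thus $t^2$ divides $\beta_1(x)$.

For $k>1$ we argue by induction. Write $V=W\times V_1$, and let
$\pi\colon X\to BW\times BG$ and $q\colon X\to BG$ be the maps defining
$\beta_W$. Let $Q(-)=(-)^2\hq V_1$ be the quadratic construction, and
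let $\delta\colon BV\times BG\to Q(BW\times BG)$ be the diagonal. The
manifold $G^V/G=(G^W\times G^W)/G$ fibres over $(G^W/G)^2$ with fibre
$(G\times G)/G$. After the Borel construction for $V\times G$, the base
of this bundle is the pullback of $QX$ along $\delta$. The bundle itself
is the pullback of $Z\to Y=Q(BG)$ along $Qq$. Consequently
\[
 \beta_V(x)=\delta^*(Q\pi)_!(Qq)^*\Delta_!(1\otimes x).
\]
The cohomology of $Q(BG)$ is spanned by transfers from $BG\times BG$ and
by the classes $t^iP(y)$, where $P$ is the external Steenrod square. The
maps $(Qq)^*$ and $(Q\pi)_!$ preserve transfers, and $\delta^*$ kills
them. We also have $(Q\pi)_!P=P\pi_!$, because $P$ is natural,
multiplicative and takes Thom classes to Thom classes. So $\beta_V(x)$
is a sum of classes $t^i\,\delta^*P(\beta_W(y))$.

Let $0\neq\lambda\in W^*$. By induction, $\lambda^2$ divides
$\beta_W(y)$. Since $\delta^*P$ is multiplicative and sends $\lambda$ to
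$\lambda(\lambda+t)$, it follows that $\lambda^2$ divides $\beta_V(x)$.
The coefficients of $\beta_V$ are $GL(V)$-invariant, so they are
divisible by $e^2$. The second formulation follows from
Lemma~\ref{lm:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Conditions (2) and (3) are equivalent by \eqref{eq:rankone}, and (1)
implies (2). Assume (2) and (3). By Theorem~\ref{thm:van}, $a$ acts
trivially for all groups of rank at least 2. It therefore acts trivially
for all non-trivial elementary abelian groups, and so for all finite
groups by Theorem~\ref{thm:finite}.

It remains to treat $G$ of rank 1 and positive dimension. The identity
component $G_0$ is then $S^1$ or $SU(2)$. Its involution is central in
$G$, and is the only involution of $G$. Identifying $\Hom(V,G)$ with
$V^*$, Theorem~\ref{thm:loc} reads
\begin{equation}\label{eq:onlyone}
 \beta_k(x)=\sum_{\lambda\in V^*}\mu_\lambda^*x\Big/
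 \prod_{\lambda\neq0}\eu(\R_\lambda\otimes\g).
\end{equation}
Restriction to the preimage of a Sylow 2-subgroup of $\pi_0G$ is
injective and commutes with \eqref{eq:onlyone}. We may therefore assume
that $\pi_0G$ is a 2-group.

Suppose an element of order 2 in $\pi_0G$ had trivial image in
$\operatorname{Out}(G_0)$. It would have a representative $g$
centralizing $G_0$. Multiplying $g$ by a square root of $g^{-2}$ in
$G_0$ would give an involution outside $G_0$, which is impossible. So
$\pi_0G$ embeds in $\operatorname{Out}(G_0)$. As $O(2)$ has rank 2, the
group $G$ is $S^1$, $SU(2)$, or the normalizer of $S^1$ in $SU(2)$.

Only the normalizer needs further argument. Its classifying space is an
$\R P^2$-bundle over $BSU(2)$, so $H^*(BG)=\F_2[y,u]/(y^3)$. Here
$y=w_1(\g)$, and $u$ is the degree 4 generator of $H^*(BSU(2))$. We have
$\mu_\lambda^*y=y$ and $\mu_\lambda^*u=u+\lambda^4$. The denominator in
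\eqref{eq:onlyone} is $\prod_{\lambda\neq0}(\lambda+y)=e+c_1y$. By
\eqref{eq:p}, the coefficients of $\beta_k$ thus lie in the span of the
elements
\[
 e^3h_j^4,\qquad e^2c_1h_j^4,\qquad e(c_1h_j^2)^2 .
\]
The class $a$ annihilates the first two kinds by Lemma~\ref{lm:dual}.

For the third kind, work modulo $e$, and let $F$ be the polynomial
inverted in \eqref{eq:h}. All exponents in $F$ are divisible by 4,
except for that of the term $c_1T^{n-2}$. In particular, $h_j\equiv0$
for odd $j$. Comparing coefficients in
$F^{-1}=F\cdot\sum_jh_j^2T^{2j}$ gives $c_1h_j^2\equiv h_{2j+n-2}$ for
even $j$. So, modulo $e^2$, the element $e(c_1h_j^2)^2$ is either zero or
$eh_{2j+n-2}^2$, and $a$ annihilates it by (3).
\end{proof}

\section{Applications}\label{sec:app}

Let $n_1,\dots,n_r\geq2$ be powers of 2, and put $N=\sum_i(n_i-1)$. The
graph $\Gamma$ obtained by joining $\hat S_{n_1},\dots,\hat S_{n_r}$ end
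to end has rank $N$. The homotopy classes of its self-equivalences
relative to the two ends form the group $\Hol(F_N)=F_N\rtimes\Aut(F_N)$.
Permutation of edges and abelianization give homomorphisms
\[
 \Sigma_{n_1}\times\dots\times\Sigma_{n_r}\xrightarrow{\ \zeta\ }\Hol(F_N)
 \xrightarrow{\ \alpha\ }\Aff_N(\Z)=\Z^N\rtimes GL_N(\Z).
\]
We recall two facts from \cite[section 8]{L}. First, there is a
splitting
\begin{equation}\label{eq:split}
 H_*(B\Hol(F_N))\cong H_{*-1}(B\Aut(F_N);\tilde\F_2^N)\oplus H_*(B\Aut(F_N)),
\end{equation}
in which the second summand is the image of the inclusion of
$\Aut(F_N)$. Second, every class in the first summand is
\emph{unstable}, meaning that it vanishes after sufficiently many
stabilizations in $N$.

Let $a=a_1\times\dots\times a_r$ with $a_i\in H_*(B\Sigma_{n_i})$. In
\cite{L}, the first component of $\zeta_*a$ is shown to be non-zero
provided that $\Phi^G(a_1)\cdots\Phi^G(a_r)\neq0$ for some $G$. This
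hypothesis forces each $a_i$ to be indecomposable, and by
Corollary~\ref{cor:converse} it is strictly stronger. We finish by
showing that the weaker condition suffices.

\begin{theorem}\label{thm:app}
If every $a_i$ is indecomposable, then $(\alpha\zeta)_*a$ does not lie
in the sum of the images of $H_*(BGL_N(\Z))$ and
$H_*(B\Aff_{N-1}(\Z))$ in $H_*(B\Aff_N(\Z))$.
\end{theorem}
\begin{proof}
Let $w_i\in H^*(B\Aff_N(\Z))$ be the Stiefel--Whitney classes of the
linear representation $\R^N$. Let $\eta\in H^N(B\Aff_N(\Z))$ be the
image of the equivariant Thom class of the lattice $\Z^N$ in the affine
space $\R^N$. Then $\eta$ vanishes on any subgroup preserving an affine
subspace disjoint from $\Z^N$. On $GL_N(\Z)$, which fixes the origin,
it restricts to $w_N$.

Put $\omega=\eta+w_N$. This class vanishes on $GL_N(\Z)$. It also
vanishes on $\Aff_{N-1}(\Z)$, which preserves the hyperplane $x_N=1/2$
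and has a trivial summand in its linear representation.

The affine space on which $\Hol(F_N)$ acts through $\alpha$ is the space
of real 1-chains in $\Gamma$ whose boundary is the difference of the two
ends. The lattice consists of the integral chains. The chain giving
weight $1/n_i$ to each edge of $\hat S_{n_i}$ is fixed by the image of
$\zeta$ and is not integral. Hence $(\alpha\zeta)^*\omega$ is the top
Stiefel--Whitney class of $H_1(\Gamma;\R)=\bigoplus_i\rho_i$, where
$\rho_i$ is the reduced permutation representation of $\Sigma_{n_i}$.

The class $\eu(\rho_i)$ vanishes on intransitive subgroups, so its
multiples annihilate decomposables. On the Cayley subgroup it restricts
to $e$, and the Stiefel--Whitney classes of $\rho_i$ restrict to
generators of the Dickson algebra. By Lemma~\ref{lm:dual}, some
$\eu(\rho_i)z$, with $z$ a polynomial in these classes, pairs
non-trivially with $a_i$. In other words,
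$(\rho_i)_*(a_i\cap\eu(\rho_i))$ is non-zero in $H_*(BO)$.

The Pontryagin ring $H_*(BO)$ is polynomial, so the product of these $r$
classes is non-zero too. That product is the image of
$a\cap(\alpha\zeta)^*\omega$ under $\bigoplus_i\rho_i$. Therefore
$\langle\omega z,(\alpha\zeta)_*a\rangle\neq0$ for some polynomial $z$
in the $w_i$. Since $\omega z$ vanishes on both subgroups, the theorem
follows.
\end{proof}

\begin{corollary}\label{cor:app}
If every $a_i$ is indecomposable, then the first component of
$\zeta_*a$ in \eqref{eq:split} is non-zero. This component and its image
in $H_*(B\Aff_N(\Z))$ are unstable classes that are not stabilized from
rank $N-1$. In particular, for all $N\geq1$ and $j\geq N$,
\[
 H_{j-1}(B\Aut(F_N);\tilde\F_2^N)\neq0,
\]
and both $H_j(B\Hol(F_N))$ and $H_j(B\Aff_N(\Z))$ contain non-zero
unstable classes.
\end{corollary}
\begin{proof}
The map $\alpha$ commutes with stabilization and sends $\Aut(F_N)$ into
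$GL_N(\Z)$. The first two assertions thus follow from
Theorem~\ref{thm:app} and the facts recalled above. For the last, take
$r=N$, all $n_i=2$, and $a=E_{j-N+1}\times E_1\times\dots\times E_1$.
\end{proof}

For $\Aff_N(\F_2)$, the corresponding result of \cite[section 8]{L}
requires the composite operation to be non-trivial for an elementary
abelian group. By Theorem~\ref{thm:finite}, this happens exactly when
$a_1\circ\dots\circ a_r\notin J$. Every such $a$ therefore has non-zero
image in $H_*(B\Aff_N(\F_2))$.

\begin{thebibliography}{CHSW96}

\bibitem[AP93]{AP}
C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation
groups}, Cambridge University Press, 1993.

\bibitem[BC92]{BC}
D.~J. Benson and J.~F. Carlson, \emph{Products in negative cohomology},
J. Pure Appl. Algebra \textbf{82} (1992), 107--129.

\bibitem[Bia25]{Bianchi}
A.~Bianchi, \emph{String topology and graph cobordisms},
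arXiv:2511.14978, 2025.

\bibitem[CHSW96]{CHSW}
H.~E.~A. Campbell, I.~P. Hughes, R.~J. Shank, and D.~L. Wehlau,
\emph{Bases for rings of coinvariants}, Transform. Groups \textbf{1}
(1996), 307--336.

\bibitem[CM12]{CM}
D.~Chataur and L.~Menichi, \emph{String topology of classifying spaces},
J. Reine Angew. Math. \textbf{669} (2012), 1--45.

\bibitem[CS99]{CS}
M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159,
1999.

\bibitem[Duf81]{Duflot}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv.
\textbf{56} (1981), 627--637.

\bibitem[God07]{Godin}
V.~Godin, \emph{Higher string topology operations}, arXiv:0711.4859,
2007.

\bibitem[HL15]{HL}
R.~Hepworth and A.~Lahtinen, \emph{On string topology of classifying
spaces}, Adv. Math. \textbf{281} (2015), 394--507.

\bibitem[Lah15]{L}
A.~Lahtinen, \emph{Higher operations in string topology of classifying
spaces}, arXiv:1502.04141, 2015.

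\bibitem[Lan12]{Langer}
M.~Langer, \emph{Dyer--Lashof operations on Tate cohomology of finite
groups}, Algebr. Geom. Topol. \textbf{12} (2012), 829--865.

\bibitem[LS16]{LS}
A.~Lahtinen and D.~Sprehn, \emph{Modular characteristic classes for
representations over finite fields}, arXiv:1607.01052, 2016.

\bibitem[Mad75]{Madsen}
I.~Madsen, \emph{On the action of the Dyer--Lashof algebra in
$H_*(G)$}, Pacific J. Math. \textbf{60} (1975), 235--275.

\bibitem[Mui75]{Mui}
H.~M\`ui, \emph{Modular invariant theory and cohomology algebras of
symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22}
(1975), 319--369.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I,
II}, Ann. of Math. (2) \textbf{94} (1971), 549--602.

\bibitem[Tur97]{Turner}
P.~R. Turner, \emph{Dickson coinvariants and the homology of $QS^0$},
Math. Z. \textbf{224} (1997), 209--228.

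\bibitem[Wil83]{Wilkerson}
C.~Wilkerson, \emph{A primer on the Dickson invariants}, Contemp. Math.
\textbf{19} (1983), 421--434.

\end{thebibliography}

\end{document}
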